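\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\calf{\mathcal{F}}

\begin{document}

\title{Computations of the Rasmussen invariant for box-positive links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston proved that a knot bounding a subsurface $G$ of the fiber of a positive torus knot has $\tau=g_4=g_3=g(G)$. With Rasmussen's invariant $s/2$ in the role of $\tau$, we replace torus knots by knots with box-positive diagrams. These are assembled from left-handed twists on any number of strands, with orientations divided as evenly as possible; positive diagrams are the two-strand case. For every such diagram we give an exact state formula for $s$ and for the 4--ball genus. The resulting subsurface theorem applies to Alexander polynomial one knots with $g_4=g_3=2n$ and $\tau=n$, which are neither quasipositive nor squeezed, even up to concordance.
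\end{abstract}

\maketitle

Livingston \cite[Theorem 4]{li1} showed that if a knot $K$ bounds a subsurface $G$ of the fiber of a positive torus knot, then $\tau(K)=g_4(K)=g_3(K)=g(G)$, where $\tau$ is the Ozsv\'ath--Szab\'o invariant \cite{os}. Such knots are the strongly quasipositive knots of Rudolph \cite{ru1}, and the proof works equally well for $s/2$, where $s$ is Rasmussen's invariant \cite{ra}. The equality $\tau=s/2=g_4$ was extended to quasipositive knots by Plamenevskaya and Shumakovitch \cite{pl1,pl2,sh}. Feller, Lewark and Lobb \cite{fll2} carried the method further, to {\it squeezed} knots. These are the cross-sections of genus-minimizing cobordisms between positive and negative torus knots, and they include the quasipositive knots. All of these results take their bounds from torus knots, and so apply only to knots with $s=2\tau$.

We enlarge the supply of ambient surfaces. Theorem~\ref{formula} computes $s$ and the 4--ball genus for a class of diagrams that contains the positive diagrams but allows arbitrarily many negative crossings. Theorem~\ref{main} is the corresponding extension of Livingston's theorem. Theorem~\ref{gap} shows that the extension is strict, and that it would be false with $\tau$ in place of $s/2$.

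The proof rests on the lowest homological degree of the Khovanov homology of a twist. Extremal degrees of torus links were studied by Sto\v si\'c \cite{st}, those of half twists by Elias and Hogancamp \cite{eh}, and those of cables of positive knots in \cite{kmms}. The device of sliding turnbacks through twists is taken from Rozansky \cite{ro}. The closest earlier computations of $s$ are those of Manolescu, Marengon, Sarkar and Willis \cite{mmsw} and of Ren \cite{re}, who treat torus links with mixed orientations and deduce inequalities for the effect of a full twist.

Surfaces are smooth and oriented, with no closed components. We let $\chi_4(L)$ be the largest Euler characteristic of a surface in $B^4$ bounded by the oriented link $L$. For a diagram $D$, let $C(D)$ be Lee's complex over $\mathbb Q$, indexed by the number $r$ of 1--smoothings. The 0--smoothing of a braid generator $\sigma_i$ is the identity, and its 1--smoothing is the cup--cap tangle $e_i$. The complex has a decreasing quantum filtration $\calf^q$ whose associated graded complex is Khovanov's; we write $H^r(D)$ for the homology of the latter. An orientation is needed only to fix the overall shift of $q$. We use the following facts from \cite{kh,le,ra,bw}.

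\begin{theorem}\label{facts}
Let $D$ be a diagram of an oriented link $L$, with $n_-$ negative crossings.
\begin{enumerate}
\item For each $r$, the group $H^{r+n_-}(D)$ depends only on $L$.

\item The orientation determines a cycle $z_D\in C^{n_-}(D)$. Its homology class is nonzero and has filtration degree $s(L)-1$.

\item If $D'$ is obtained by a planar saddle move on two adjacent segments of $D$, there is a chain map $S\colon C(D)\to C(D')$, filtered of degree $-1$, which induces Khovanov's saddle map. If the segments point the same way, then $Sz_D=0$. Otherwise $D'$ inherits an orientation and $Sz_D$ is a nonzero multiple of $z_{D'}$.

\item One has $s(L)\le 1-\chi_4(L)$, and the unlink of $c$ components has $s=1-c$. An oriented band move changes $s$ by at most $1$, and a genus $g$ cobordism between knots changes it by at most $2g$.
\end{enumerate}
\end{theorem}

\section{Box-Positive Diagrams}

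Let $\Delta_m$ denote the right-handed half twist on $m$ strands. A {\it box of type} $(m,k)$, where $m\ge2$ and $k\ge1$, is a rectangle in a diagram containing the standard picture of the braid $\Delta_m^{-k}$. The rectangle may be turned in any direction, and ``bottom'' and ``top'' refer to the two ends of its braid. A {\it box diagram} is a link diagram together with disjoint boxes containing all of its crossings.

In an oriented diagram, a box is {\it balanced} if the numbers of its upward and downward strands differ by at most one. A box diagram is {\it box-positive} if all its boxes are balanced. Any crossing can be regarded as a box of type $(2,1)$, and this box is balanced exactly when the crossing is positive. Hence positive diagrams are box-positive.

A {\it state} $a$ of a box-positive diagram $D$ chooses, in each box, $\lfloor m/2\rfloor$ disjoint arcs joining oppositely oriented bottom ends in pairs. If $m$ is odd, no arc may enclose the unpaired end. Replace the braid in the box by these arcs, by arcs joining the top ends of the same pairs of strands, and by an arc joining the two ends of the unpaired strand, if there is one. The braid either preserves or reverses the order of the strands, so this can be done without crossings. Let $|a|$ be the number of circles that result, and set
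$$
\chi(a)=|a|-\sum_{\text{boxes}}\lfloor m/2\rfloor,
\qquad
\chi(D)=\max_a\chi(a).
$$
A positive diagram has one state, whose circles are the Seifert circles. In that case the next theorem is due to Rasmussen \cite{ra}.

\begin{theorem}\label{formula}
If $D$ is a box-positive diagram of a link $L$, then
$$s(L)=1-\chi_4(L)=1-\chi(D).$$
In particular, if $L$ is a knot, then $s(L)/2=g_4(L)=(1-\chi(D))/2$.
\end{theorem}

The proof uses one geometric move. Choose a box, of type $(m,k)$, and write $Db$ for the diagram with a tangle $b$ inserted directly below it. If $b$ is a nonempty product of the $e_i$, then two adjacent bottom ends of the box are joined by a cup. Sliding this cup up through the box is an isotopy, and it leaves a box of type $(m-2,k)$. Boxes with fewer than two strands are forgotten. Let $D_i$ be the box diagram obtained in this way from $De_i$.

Suppose that $D$ is box-positive and that the ends $i$ and $i+1$ are oppositely oriented; a balanced box always has such a pair. Then $D_i$ is box-positive, and its link differs from $L$ by one oriented band move. The states of $D_i$ correspond to the states of $D$ that pair $i$ with $i+1$, and corresponding states have the same circles. So states exist, by induction, and
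\begin{equation}\label{step}
\chi(D_i)\le\chi(D)+1.
\end{equation}
Every state pairs two adjacent ends in each box. Repeating the move therefore converts $L$ into the unlink of $|a|$ components by $\sum\lfloor m/2\rfloor$ band moves. This gives a ribbon surface of Euler characteristic $\chi(a)$, so
\begin{equation}\label{upper}
s(L)\le 1-\chi_4(L)\le 1-\chi(D).
\end{equation}

The reverse inequality requires two lemmas. Put
$$
\nu(m)=\left\lfloor \frac{(m-1)^2}{4}\right\rfloor
=\binom m2-\left\lfloor\frac{m^2}4\right\rfloor,
\qquad
N(D)=\sum_{\text{boxes}}k\,\nu(m),
$$
and note that $\nu(m)-\nu(m-2)=m-2$. Two strands of a box cross $k$ times, negatively if they point the same way and positively otherwise. Thus a box-positive diagram has exactly $N(D)$ negative crossings. The first lemma involves no orientation.

\begin{lemma}\label{vanish}
Let $D$ be a box diagram and let $N=N(D)$. Then $H^r(D)=0$ for $r<N$. For any chosen box, $H^r(De_i)=0$ for $r<N$ and all $i$, and the saddle maps give an injection
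$$H^N(D)\longrightarrow\bigoplus_{i=1}^{m-1}H^N(De_i).$$
\end{lemma}

\begin{proof}
We induct on the number of crossings. If there are no boxes, then $N=0$ and there is nothing to prove. Otherwise, let the chosen box have type $(m,k)$.

Let $b$ be a nonempty product of the $e_i$, and orient $Db$ arbitrarily. The two strands of the box that are joined by a cup point in opposite directions. In each half twist they cross one another positively, and together they cross each other strand once positively and once negatively. Sliding the cup therefore produces a box diagram $E$ with $k(m-2)$ fewer negative crossings. It has fewer crossings than $D$, and $N(E)=N-k(m-2)$. By Theorem~\ref{facts}(1) and induction,
\begin{equation}\label{turnback}
H^r(Db)\cong H^{r-k(m-2)}(E)=0\qquad\text{for } r<N.
\end{equation}

Next let $\widetilde D=D\Delta_m^k$, where the inserted word is the inverse of the word in the box. After $c=k\binom m2$ second Reidemeister moves, each removing one negative crossing, this becomes the diagram $D^\circ$ in which the box is replaced by the trivial braid. We have
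$$c+N(D^\circ)=N+k\lfloor m^2/4\rfloor>N.$$
By induction again,
\begin{equation}\label{cancel}
H^r(\widetilde D)\cong H^{r-c}(D^\circ)=0\qquad\text{for } r\le N.
\end{equation}

Let $Z_j$ be the subcomplex of the Khovanov complex of $\widetilde D$ in which at least $j$ of the inserted crossings have the 1--smoothing. The quotient $Z_0/Z_1$ is the Khovanov complex of $D$. For $j\ge1$, the quotient $Z_j/Z_{j+1}$ is a direct sum of Khovanov complexes of diagrams $Db$, with $b$ a product of $j$ of the $e_i$, shifted up in degree by $j$. By \eqref{turnback}, its homology vanishes in degrees below $N+j$. The same is then true of $Z_j$, for $j\ge1$.

Now consider the exact sequence
$$H^r(Z_0)\longrightarrow H^r(D)\longrightarrow H^{r+1}(Z_1).$$
By \eqref{cancel} the first group is zero for $r\le N$, and the last is zero for $r<N$. So $H^r(D)=0$ for $r<N$, and $H^N(D)$ injects into $H^{N+1}(Z_1)$. Since $H^{N+1}(Z_2)=0$, that group injects into $H^{N+1}(Z_1/Z_2)$. The components of the composite injection are induced by the edges of the cube of resolutions that change one inserted crossing. Up to sign and repetition, these are the saddle maps $H^N(D)\to H^N(De_i)$.
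\end{proof}

For a cycle $z\in\calf^qC^r(D)$, its {\it leading class} is its image in $H^r(\calf^q/\calf^{q+1})$, a summand of $H^r(D)$.

\begin{lemma}\label{leading}
Suppose that $H^{r-1}(D)=0$. The leading class of a cycle $z\in\calf^qC^r(D)$ is nonzero if and only if the class of $z$ in Lee homology is nonzero and has filtration degree exactly $q$.
\end{lemma}

\begin{proof}
Each graded piece of $C(D)/\calf^q$ has no homology in degree $r-1$, so the same holds for $C(D)/\calf^q$. Hence $H^r(\calf^q)\to H^r(C(D))$ is injective. The leading class vanishes if and only if $z$ is homologous in $\calf^q$ to a cycle in $\calf^{q+1}$. By injectivity, this happens if and only if $z$ is homologous in $C(D)$ to such a cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
By \eqref{upper}, it suffices to show that $s(L)\ge1-\chi(D)$. We induct on the number of crossings. If there are no boxes, $L$ is an unlink and Theorem~\ref{facts}(4) applies.

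Otherwise choose a box, and let $N=N(D)$ and $q=s(L)-1$. Since $D$ has $N$ negative crossings, $z_D$ is homologous to a cycle $z\in\calf^qC^N(D)$. By Lemmas~\ref{vanish} and~\ref{leading}, the leading class of $z$ is nonzero. By Lemma~\ref{vanish}, there is an $i$ for which the saddle map takes this class to a nonzero element of $H^N(De_i)$. That element is the leading class of $Sz\in\calf^{q-1}C^N(De_i)$.

As $H^{N-1}(De_i)=0$, Lemma~\ref{leading} shows that $[Sz_D]=[Sz]$ is nonzero and has filtration degree $q-1$. By Theorem~\ref{facts}(3), the ends $i$ and $i+1$ are oppositely oriented and $Sz_D$ is a nonzero multiple of $z_{De_i}$. So $D_i$ is box-positive, and its link $L_i$ has $s(L_i)=s(L)-1$. Induction and \eqref{step} give
$$s(L)=s(L_i)+1=2-\chi(D_i)\ge1-\chi(D).$$
\end{proof}

The states depend on each $k$ only through its parity. So adding left-handed full twists to the boxes changes neither $s$ nor $\chi_4$. We also obtain a bound for diagrams with further negative crossings.

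\begin{corollary}
Suppose that all crossings of a diagram of $L$ lie in disjoint balanced boxes, apart from $n$ negative ones. If $D$ is the box-positive diagram obtained by giving these $n$ crossings their oriented smoothings, then
$$1-\chi_4(L)\ge s(L)\ge 1-\chi(D)-n.$$
\end{corollary}

\begin{proof}
Each smoothing is an oriented band move. Apply Theorems~\ref{facts}(4) and~\ref{formula}.
\end{proof}

When the boxes are the individual positive crossings of a closed braid, this is Rudolph's Slice--Bennequin Inequality \cite{ru2}.

\section{Subsurfaces of State Surfaces}

We first show that many of the ribbon surfaces above can be replaced by surfaces embedded in $S^3$.

\begin{proposition}\label{embed}
Let $a$ be a state of a box-positive diagram of $L$. Then $L$ has a Seifert surface of Euler characteristic $\chi(a)$ in each of the following cases.
\begin{enumerate}
\item Every box has an even number of strands.
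\item The state pairs only adjacent ends, and in every box with an odd number of strands, $k=1$ and the unpaired strand passes over all the others.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Thicken each box to a solid cylinder $D^2\times[0,1]$ meeting the projection sphere in $[-1,1]\times[0,1]$. Inside it the strands are traced out by $m$ points on the horizontal diameter as the disk rotates through the angle $k\pi$. The projection sphere cuts the exterior of the cylinders into an upper ball $B_+$ and a lower ball $B_-$.

Color the regions of the diagram in checkerboard fashion. Label an edge $+$ if the region on its left is black, and $-$ otherwise. Paired ends have opposite orientations and an even number of ends between them, so they have the same label. Along a strand the label changes at each crossing, hence $k(m-1)$ times in a box. Since $m$ is even, the two ends of a strand have the same label if and only if $k$ is even.

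In the bottom disk of each cylinder, join each pair of ends by a semicircle, in the upper half disk if their label is $+$ and in the lower half disk if it is $-$. The semicircles are disjoint, and as the disk rotates they sweep out disjoint bands. By the parity statement, the semicircles in the top disk also lie in the halves given by their labels. Thus the state circles labelled $\pm$, drawn with these semicircles, are disjoint simple closed curves on $\partial B_\pm$. They bound disjoint disks in $B_\pm$.

The union of the disks and bands is an embedded surface with boundary $L$. It is oriented compatibly with $L$, because each band joins oppositely oriented strands. Its Euler characteristic is $\chi(a)$.

(2) Regard each odd box as a box of type $(m-1,1)$ with one more strand passing over it, and let that strand run across the upper side of the cylinder. Use straight segments of the diameter in place of the semicircles. All the state circles are now disjoint curves on $\partial B_+$, and we cap them with disjoint disks in $B_+$.
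\end{proof}

\begin{theorem}\label{main}
Let $T$ be a knot with a box-positive diagram $D$, and let $F$ be a Seifert surface for $T$ with $\chi(F)=\chi(D)$. If all boxes have an even number of strands, every minimal genus Seifert surface for $T$ has this property. For any knot $K$ that bounds a subsurface $G$ of the interior of $F$,
$$s(K)/2=g_4(K)=g_3(K)=g(G).$$
In addition, $0\le g(G)-\tau(K)\le g(F)-\tau(T)$.
\end{theorem}

\begin{proof}
The assertion about even boxes follows from Proposition~\ref{embed}(1) and Theorem~\ref{formula}. Theorem~\ref{formula} also gives $s(T)=2g(F)$.

The rest is Livingston's argument. Pushing $F\setminus\operatorname{int}G$ into $S^3\times[0,1]$ produces a cobordism of genus $g(F)-g(G)$ from $K$ to $T$. Hence
$$s(K)\ge s(T)-2\bigl(g(F)-g(G)\bigr)=2g(G).$$
Since $s(K)/2\le g_4(K)\le g_3(K)\le g(G)$, these four numbers are equal. The same cobordism gives $\tau(T)-\tau(K)\le g(F)-g(G)$, and $\tau(K)\le g_4(K)$.
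\end{proof}

If $D$ is the standard diagram of a positive torus knot and $F$ is the fiber, then $\tau(T)=g(F)$ and we recover \cite[Theorem 4]{li1}.

\section{Examples}

By a {\it clasp} on two adjacent, oppositely oriented segments we mean a box of type $(2,2)$, lying on its side, that replaces them. It is balanced, and its only state restores the two segments. Inserting a clasp therefore lowers $\chi(D)$ by one.

\begin{example}\label{odd}
Let $k$ be odd, and take the closure of $\Delta_3^{-k}$ with the middle strand oriented against the other two. The two states replace the box by $e_1e_2$ and by $e_2e_1$, and each has one circle. So $\chi_4=0$ and $s=1$.

The components are an unknot and $T_{2,-k}$, with linking number $k$. A Seifert surface of Euler characteristic zero would have to be an annulus, which is impossible for $k\ge3$ since the components are not isotopic. Thus some hypothesis is needed in Proposition~\ref{embed}.
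\end{example}

\begin{example}
Insert a clasp on the first two strands in Example~\ref{odd}. The result is a knot with $\chi(D)=-1$, so $s=2$ and $g_4=1$ for every odd $k$. For $k=3$, the identity $\Delta_3^3=\sigma_1^2\sigma_2\sigma_1^3\sigma_2\sigma_1^2$ exhibits it as the Montesinos knot with tangles $\frac12,-\frac13,-\frac27$. Up to mirror image this is $10_{132}$, which is not squeezed \cite{fll2}.
\end{example}

\section{Comparison with $\tau$}

We now show that Theorem~\ref{main} applies to knots with $s\ne2\tau$. The following known results will be used.

\begin{enumerate}
\item[(a)] A left-handed full twist on strands of algebraic count $0$ or $\pm1$ does not decrease $\tau$. This is a consequence of \cite[Theorem 1.1]{os}.

\item[(b)] A knot having a diagram with just one negative crossing is strongly quasipositive \cite{fll1}, and so has $\tau=g_4$.

\item[(c)] A fibered knot with $\tau=g_3$ is strongly quasipositive \cite{he}, so its fiber is a quasipositive surface.

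\item[(d)] A nontrivial knot $J$ occurs with surface framing $n$ on a quasipositive surface, or equivalently on the fiber of a positive torus knot, if and only if $n$ is at most its maximal Thurston--Bennequin number \cite{ru1,ru3}. That number is $1$ for the right-handed trefoil and $-6$ for the left-handed trefoil \cite{eth}.

\item[(e)] A plumbing of fiber surfaces is a fiber surface, and a plumbing of Seifert surfaces of maximal Euler characteristic has maximal Euler characteristic \cite{ga}. The boundary of such a plumbing satisfies $\tau=g$ if and only if the boundaries of both summands do \cite[Theorem 1.2]{chs}. For a link of $\ell$ components, $\tau$ here means $\tau_{\rm top}$ and $g$ means $(\ell-\chi)/2$.
\end{enumerate}

\begin{theorem}\label{gap}
For all integers $0<t\le g\le2t$, there is a knot $K$ of Alexander polynomial one that satisfies the hypotheses of Theorem~\ref{main} and has $g(G)=g$ and $\tau(K)=t$.
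\end{theorem}

\begin{proof}
{\it Step 1: a pair of pants.} Let $D_0$ be the closure of the four-strand braid $\Delta_3^{-1}\Delta_4^{-2}$, oriented upward in positions $1,3$ and downward in positions $2,4$. It is box-positive, with a small box of type $(3,1)$ and a large box of type $(4,2)$. A state replaces the small box by $e_1e_2$ or $e_2e_1$, and the large box by $e_1e_3$ or $e_2e_1e_3e_2$. All four closures have two circles, so $\chi(D_0)=-1$.

Take the state that uses $e_1e_3$ and leaves unpaired the overpassing strand of the small box. Proposition~\ref{embed}(2) gives a Seifert surface $F_0$ with $\chi(F_0)=-1$ for the link $L$ of $D_0$.

Write $L=P\cup A\cup B$, where $P$ occupies positions $1$ and $3$, $A$ position $2$, and $B$ position $4$. Since $\Delta_4^2=\Delta_3^2\,\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$, the link is the closure of $\Delta_3^{-3}$ together with its axis $B$. So $P$ is a left-handed trefoil on a Heegaard torus, and $A$ and $B$ are the cores of the two solid tori. With our orientations,
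$$\operatorname{lk}(P,A)=3,\qquad \operatorname{lk}(P,B)=2.$$

The three components are orbits of a circle action on $S^3$, and the exterior of $L$ is the product of a pair of pants with an orbit. An orbit oriented parallel to $P$ has linking number $-6+3+2=-1$ with $L$. The cohomology class given by linking with $L$ is therefore represented by a fibration over $S^1$ whose fiber meets each orbit once. So $L$ is fibered with fiber a pair of pants. Since $\chi(F_0)=-1$, the surface $F_0$ is isotopic to the fiber. A curve on $F_0$ parallel to $P$ has surface framing $-\operatorname{lk}(P,A\cup B)=-5$.

\smallskip
{\it Step 2: the ambient surface.} Two bands of $F_0$ run through the large box. Plumb a positive Hopf band to each of them, along an arc crossing the band at the bottom of the box. Do both plumbings on the same side of $F_0$, and call the result $F$.

In the diagram this inserts clasps on positions $1,2$ and on positions $3,4$. We get a box-positive diagram $D$ with $\chi(D)=-3=\chi(F)$. The clasps connect positions $1$ with $2$ and $3$ with $4$, while the braid exchanges positions $1$ and $3$. Hence $T=\partial F$ is a knot, and $F$ is a genus two surface to which Theorem~\ref{main} applies.

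We claim that $\tau(T)=1$. By (e), $F$ is a fiber surface. It contains a left-handed trefoil with framing $-5$, so by (d) it is not quasipositive, and by (c) we have $\tau(T)\le1$. Replacing the large box by the trivial braid gives a box-positive diagram $D'$ of a knot $T'$, with one negative crossing. Both states of $D'$ have two circles, so $\chi(D')=-1$ and $g_4(T')=1$. By (a) and (b), $\tau(T)\ge\tau(T')=1$.

\smallskip
{\it Step 3: the subsurface.} By (d), some positive torus knot fiber $Q$ contains a right-handed trefoil $\gamma$ with framing $1$. Form the boundary connected sum $F_1=F\natural Q\natural Q$, attaching a small copy of $Q$ to each of the two handles added in Step 2. A connected sum of box-positive diagrams is box-positive, and $\chi(D\#E)=\chi(D)+\chi(E)-1$. So Theorem~\ref{main} applies to $F_1$. Also $g(F_1)-\tau(\partial F_1)=1$.

Inside $F_1$, reroute each of the two handles by taking the band sum of its core with the adjacent copy of $\gamma$. After shrinking away from the boundary, we obtain a genus two subsurface $G_1$ bounded by a knot $K_1$. It is isotopic to $F_0$ with two annuli plumbed on in place of the Hopf bands. The cores of these annuli are right-handed trefoils with framing $-1+1=0$.

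The two cores lie in disjoint balls, and pushing them off to the side of the plumbing splits them from $F_0$. So, up to transposition, $G_1$ has a Seifert matrix made of $2\times2$ blocks,
$$V=\begin{pmatrix}X&Y\\0&0\end{pmatrix}.$$
As $V-V^T$ is unimodular, $\det Y=\pm1$. Then $\det(V-xV^T)=x^2$, and $K_1$ has Alexander polynomial one.

Theorem~\ref{main} gives $1\le\tau(K_1)\le2$. If $\tau(K_1)=2$, two applications of (e) show that $L$ satisfies $\tau=g$. The positive Hopf link does too, so two more applications give $\tau(T)=2$, contrary to Step 2. Hence $\tau(K_1)=1$.

\smallskip
{\it Step 4: sums.} Let $W$ be the untwisted positive double of the right-handed trefoil. It has Alexander polynomial one, bounds a genus one subsurface of a torus knot fiber, and has $\tau(W)=1$ \cite{li1}. Take $K$ to be the connected sum of $g-t$ copies of $K_1$ and $2t-g$ copies of $W$, placed on the boundary connected sum of the corresponding ambient surfaces.
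\end{proof}

\begin{corollary}
For every $n\ge1$, Theorem~\ref{main} applies to a knot of Alexander polynomial one with $g_4=g_3=2n$ and $\tau=n$. This knot is not concordant to a squeezed knot, and in particular not to any knot covered by \cite[Theorem 4]{li1}.
\end{corollary}

\begin{proof}
Take $g=2n$ and $t=n$. The concordance invariants $\tau$ and $s/2$ differ on the resulting knot, and they agree on squeezed knots \cite{fll2}.
\end{proof}

The pair $(\tau,s/2)$ takes the values $(1,1)$ on $W$ and $(1,2)$ on $K_1$. These two knots therefore generate a $\mathbb Z^2$ summand of the subgroup of the concordance group generated by Alexander polynomial one knots. The existence of such a summand is due to Livingston \cite{li2}, following the first examples with $s\ne2\tau$, found by Hedden and Ording \cite{ho}.

The balance condition in Theorem~\ref{formula} cannot be relaxed to allow a difference of two, since every diagram would then qualify. By Lemma~\ref{vanish}, the Khovanov homology of a box-positive link vanishes in negative homological degrees. We have not determined whether this vanishing alone forces $s=2g_4$ for a knot.

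\end{document}
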